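\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}

\title[Free energy on a deformed plane]{The free energy of a scalar field with arbitrary curvature coupling on a deformed plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischetti, Wallis and Wiseman found that a small deformation of the Euclidean plane lowers the free energy of a free scalar field in $2+1$ dimensions, to second order in its amplitude. We prove that every non-flat compactly supported deformation does so, however large. This holds for all temperatures, all curvature couplings, and all masses at which the field is stable. The proof rests on a lower bound for the heat kernel of a Schr\"odinger operator on a surface, which requires no bound on the curvature or the potential.
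\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The thermal and vacuum fluctuations of a quantum field living on a surface give that surface an energy, which depends on its shape. In two space dimensions, the ultraviolet divergences of this energy involve only the area and the topology. One can therefore ask, without ambiguity, which geometry the field prefers.

Fischetti, Wallis and Wiseman~\cite{FWW1} took up this question near the Euclidean plane. Their computations indicate that the flat metric has the \emph{largest} free energy, so that the field favours a crumpled surface. We prove this for the free scalar field, with no smallness assumption on the deformation.

\subsection{The free energy and the mathematical set-up}
All our surfaces are smooth, connected, oriented, complete and without boundary. We write $\Delta\le 0$ for the Laplace--Beltrami operator, $K$ for the Gauss curvature and $dA$ for the area element. Given a real potential $V$, we denote by $k_t(x,y)$ the kernel of $e^{t(\Delta-V)}$.

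\begin{assumption}\label{ass}~
\begin{enumerate}
\item The surface $(M,g)$ has a compact subset $M_0$ whose complement is isometric to $\{x\in\R^2:|x|>r_0\}$, for some $r_0\ge1$.
\item The potential $V$ is smooth and supported in $M_0$.
\end{enumerate}
\end{assumption}

The main example is $M=\R^2$, with a metric that is Euclidean outside a compact set. Handles are allowed too. If $X$ is such a surface, or a closed surface with a smooth potential, we set
\begin{equation}\label{eq:R}
R(t)=\int_X\Big[k_t(x,x)-\frac1{4\pi t}-\frac1{4\pi}\Big(\frac K3-V\Big)\Big]\,dA
\end{equation}
and
\[
\mu_0=\max\big\{0,\,-\inf\mathrm{sp}(-\Delta+V)\big\}.
\]

The scalar field of mass $m$ and curvature coupling $\xi\in\R$ is governed by the operator $-\Delta+V+m^2$ with $V=2\xi K$. On $M$ it is stable when $m^2\ge\mu_0$. For $m^2>\mu_0$, its free energy at inverse temperature $\beta\in(0,\infty]$, relative to flat space, is
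\begin{equation}\label{eq:F}
F(g,\xi,m,\beta)=-\frac12\int_0^\infty\Theta_\beta(t)\,e^{-m^2t}R(t)\,\frac{dt}{t\sqrt{4\pi t}}\,,
\end{equation}
where $\Theta_\beta(t)=\sum_{n\in\Z}e^{-n^2\beta^2/4t}$ and $\Theta_\infty=1$. The integrals in~\eqref{eq:R} and~\eqref{eq:F} converge absolutely by Lemma~\ref{lem:R} below. At $m^2=\mu_0$, we define $F$ as the limit from above.

If $M=\R^2$, then $\int K\,dA=0$ by the Gauss--Bonnet formula. In that case $R$ is the difference between the heat traces of the deformed and the flat plane at equal area, and $F$ is the free energy difference considered in~\cite{FWW1}.

\subsection{Some earlier results for small deformations}
The negativity of $F$ to second order in the amplitude of the deformation is the result of~\cite{FWW1}. Cheamsawat, Wallis and Wiseman~\cite{CWW} obtained the same sign in an expansion for curvature that is small on the thermal scale. For the sphere, perturbative and numerical evidence that the round metric is the maximizer is given in~\cite{FWW2}. That problem is related to Morpurgo's conjecture that the round metric minimizes the heat trace at fixed area, whose local version is proved in~\cite{Mor}.

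Two global results are classical. For $m=0$ and $V=0$, Polyakov's formula makes the determinant explicit, and constant curvature maximizes it in a conformal class at fixed area~\cite{OPS}. For the flat metric, the heat trace of $-\Delta+V$ is bounded below by applying Jensen's inequality to the Feynman--Kac formula~\cite{Sym}. Neither argument applies when the metric and the potential vary together. To our knowledge, the sign of~\eqref{eq:F} for a general metric and a general coupling has remained open.

\subsection{Expected behaviour of large deformations}
As $t\to0$, one has $R(t)=bt+\mathcal O(t^2)$, where
\begin{equation}\label{eq:b}
b=\frac1{4\pi}\int_X\Big[\frac{K^2}{90}+\frac12\Big(\frac K3-V\Big)^2\Big]\,dA\,.
\end{equation}
This suggests that $F<0$ for slowly varying deformations of any size. It also shows that the effect first appears in the third term of the heat expansion. A lower bound for $k_t$ is therefore useful only if it loses nothing in the first two terms.

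Minimal coupling is not the critical case. For $V=2\xi K$, the coefficient $b$ is smallest at $\xi=1/6$, where it is one sixth of its value at $\xi=0$.

\subsection{Main results}

\begin{theorem}[Free energy]\label{thm:F}
Let $(M,g)$ satisfy Assumption~\ref{ass}, with $K\not\equiv0$. For all $\xi\in\R$, $\beta\in(0,\infty]$ and $m^2\ge\mu_0$,
\[
F(g,\xi,m,\beta)<0\,.
\]
Moreover, $F$ is strictly increasing in $m^2$. The value $-\infty$ is allowed at $m^2=\mu_0$.
\end{theorem}

This will follow from an estimate in which the potential need not be related to the curvature. For a bounded function $f$ on $(0,T)$, we introduce the \emph{Abel mean}
\[
\mathcal M_Tf=\frac2{\pi T}\int_0^T\sqrt{\frac t{T-t}}\;f(t)\,dt\,.
\]
The mean of $1$ is $1$, and the mean of $t$ is $3T/4$. We also put
\begin{equation}\label{eq:Lambda}
\Lambda_X(t)=\int_X\Big[\log\big(4\pi t\,k_t(x,x)\big)-t\Big(\frac K3-V\Big)\Big]\,dA\,.
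\end{equation}

\begin{theorem}[Heat kernel]\label{thm:heat}
Suppose that $(X,g,V)$ satisfies Assumption~\ref{ass}, or that $X$ is a closed surface of genus at least one and $V$ is smooth. Then, for every $T>0$,
\begin{equation}\label{eq:main1}
\mathcal M_T\Lambda_X\ge0\qquad\text{and}\qquad\int_0^T\frac{t^{3/2}R(t)}{\sqrt{T-t}}\,dt\ge0\,.
\end{equation}
Furthermore, for $\mu>\mu_0$ and $-2<\alpha\le3/2$,
\begin{equation}\label{eq:Q}
Q_\alpha(\mu):=\int_0^\infty t^\alpha e^{-\mu t}R(t)\,dt\ge0\,.
\end{equation}
The last inequality is strict unless $K$ and $V$ both vanish identically.
\end{theorem}

Theorem~\ref{thm:heat} has a consequence in flat space, for the zeta-regularized determinant of a Schr\"odinger operator.

\begin{corollary}[Determinants]\label{cor:det}
Let $\Delta_0$ be the Laplacian of a flat two-dimensional torus, and let $U$ be a smooth real function with $-\Delta_0+U>0$. For every smooth real function $\sigma$,
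\begin{equation}\label{eq:det}
\log\det(-\Delta_0+U)\le\frac1{4\pi}\int\big(e^\sigma-U\sigma\big)\,dx+\frac1{48\pi}\int|\nabla\sigma|^2\,dx\,.
\end{equation}
The constant $1/48\pi$ cannot be lowered.
\end{corollary}

\begin{rem}
For $U>0$ and $\sigma=\log U$, the right side of~\eqref{eq:det} consists of the first two terms of the derivative expansion of the determinant. The inequality itself also covers potentials that change sign.
\end{rem}

\begin{rem}
We do not prove that $R(t)\ge0$ at each time. The estimate~\eqref{eq:main1} falls short of this by an integration of order one half. Nor do we prove the conjectures on the round sphere in~\cite{Mor,FWW2}: in genus zero, our estimate (Proposition~\ref{prop:closed}) has an error term. The Dirac field, which is also studied in~\cite{FWW1}, is not treated here.
\end{rem}

\subsection{Notation}
\begin{itemize}
\item $\Sigma$ is a closed surface, with area $A$ and Euler characteristic $\chi$.
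\item $p_\tau(x,y)$ is the kernel of $P_\tau=e^{\tau\Delta}$, and $d(x,y)$ is the geodesic distance.
\item $C$ stands for positive constants, not necessarily the same at each occurrence. They may depend on $g$, $V$ and $T$. They are used only to justify limits, and none of them enters the final inequalities.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:prel} recalls standard estimates and introduces the entropy of the heat kernel. In Section~\ref{sec:ent}, we bound its spatial average from above by means of holomorphic maps. In Section~\ref{sec:loc}, we bound $k_t(x,x)$ from below in terms of the entropy. These bounds are combined in Section~\ref{sec:closed}, and the main results are proved in Section~\ref{sec:main}. The appendix compares $M$ with large closed surfaces.

\section{Preliminaries}\label{sec:prel}

\subsection{A priori estimates}
We use three classical facts.

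The first is the Gaussian estimate of Li and Yau~\cite{LY}. Combined with the inequalities $e^{-t\|V\|_\infty}p_t\le k_t\le e^{t\|V\|_\infty}p_t$, it gives
\begin{equation}\label{eq:gauss}
\frac1{Ct}\,e^{-Cd(x,y)^2/t}\le k_t(x,y)\le\frac Ct\,e^{-d(x,y)^2/Ct}\qquad(0<t\le T)\,.
\end{equation}
Here $C$ depends only on $T$, $\|K\|_\infty$, $\|V\|_\infty$ and a positive lower bound for the areas of unit balls.

The other two come from the short-time expansion on a closed surface~\cite{Gil,Vas}. As $t\to0$, locally uniformly in $v\in T_x\Sigma$,
\begin{equation}\label{eq:blow}
4\pi t\,k_t\big(x,\exp_x(\sqrt t\,v)\big)\longrightarrow e^{-|v|^2/4}\,.
\end{equation}
Moreover, with $b$ as in~\eqref{eq:b},
\begin{equation}\label{eq:small}
R(t)=bt+\mathcal O(t^2)\,.
\end{equation}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:R}
Let $X$ be closed or satisfy Assumption~\ref{ass}. The integrals~\eqref{eq:R} and~\eqref{eq:Lambda} converge absolutely and are bounded on $(0,T]$ for every $T$. The expansion~\eqref{eq:small} holds, and $|R(t)|\le Cte^{\mu_0t}$ for $t\ge1$.
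\end{lemma}

\subsection{The entropy of the heat kernel}
For $x\in\Sigma$ and $\tau>0$, write $p=p_\tau(x,\cdot)$ and define
\[
S_x(\tau)=-\int_\Sigma p\log p\,dA\,,\qquad I_x(\tau)=\int_\Sigma p\,|\nabla\log p|^2\,dA\,.
\]
An integration by parts gives $S_x'=I_x$. In the Euclidean plane the entropy equals $\log(4\pi e\tau)$, so we introduce the \emph{entropy deficit}
\[
D_x(\tau)=\log(4\pi e\tau)-S_x(\tau)\,,\qquad D_x'(\tau)=\frac1\tau-I_x(\tau)\,.
\]
The following properties are standard (compare~\cite{Ni}).

\begin{lemma}\label{lem:ent}
Let $x\in\Sigma$ and $\kappa=\|K\|_\infty$.
\begin{enumerate}
\item If $s,\tau\to0$ with $\tau/s\to1$, then
\[
\int_\Sigma p_\tau(x,y)\log\big(4\pi s\,k_s(x,y)\big)\,dA(y)\longrightarrow-1\,.
\]
\item $D_x(0_+)=0$ and $D_x'\ge-2\kappa$. In particular, $D_x'$ is integrable near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r>0$. By~\eqref{eq:blow}, applied to both kernels, the integral over $\{d(x,y)\le r\sqrt s\}$ tends to
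\[
-\frac1{4\pi}\int_{|v|\le r}\frac{|v|^2}4\,e^{-|v|^2/4}\,dv\,.
\]
By~\eqref{eq:gauss}, the integrand is bounded in absolute value by $Cs^{-1}(1+d^2/s)e^{-d^2/Cs}$. Since a ball of radius $\varrho$ in $\Sigma$ has area at most $C\varrho^2$, the rest of the integral is at most $Ce^{-r^2/C}$ in absolute value. Letting $r\to\infty$ proves the first item. Its case $V=0$, $s=\tau$ reads $D_x(0_+)=0$.

Next, Bochner's formula gives
\[
I_x'=-2\int_\Sigma p\,\big(|\nabla^2\log p|^2+K|\nabla\log p|^2\big)\,dA\,.
\]
We have $2|\nabla^2\log p|^2\ge(\Delta\log p)^2$ and $\int p\,\Delta\log p\,dA=-I_x$. The Cauchy--Schwarz inequality then yields $I_x'\le-I_x^2+2\kappa I_x$. Thus $h=I_x-2\kappa$ satisfies $h'\le-h^2$ wherever it is positive. If $h(\tau)>0$, then $h>0$ and $(1/h)'\ge1$ on $(0,\tau]$. Hence $h(\tau)\le1/\tau$, which is the bound on $D_x'$.
\end{proof}

\section{A Global Entropy Bound}\label{sec:ent}

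\subsection{The statement}
The function $D_x$ may be negative at points of negative curvature. Its average, however, has a lower bound that involves only the area and the topology.

\begin{proposition}\label{prop:ent}
Let $\tau>0$ and $\theta=4\pi\tau/A$. Then
\[
\frac1A\int_\Sigma D_x(\tau)\,dA(x)\ge\frac\chi2\,\theta-\frac{\theta^2}2\,.
\]
\end{proposition}

We will compare $p_\tau$ with a kernel built from a balanced holomorphic map into projective space. Such maps were used to bound the first eigenvalue by Hersch~\cite{Her}, Yang and Yau~\cite{YY}, and Bourguignon, Li and Yau~\cite{BLY}.

\subsection{Holomorphic maps}
The metric and the orientation make $\Sigma$ a Riemann surface. Let $\Phi:\Sigma\to\C\mathbb P^{N-1}$ be holomorphic and \emph{full}, meaning that its image lies in no hyperplane. We write $\Phi(y)$ for a unit representative in $\C^N$, and $\widetilde\Phi$ for a local holomorphic lift without zeros. The function
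\[
f_\Phi=\Delta\log|\widetilde\Phi|^2
\]
is smooth and does not depend on the lift. For a unit vector $e\in\C^N$, put
\[
\psi_e(y)=\log|\langle e,\Phi(y)\rangle|^2\le0\,.
\]
As distributions, $\Delta\psi_e=4\pi\sum_j\delta_{y_j}-f_\Phi$, where the $y_j$ are the zeros of $\langle e,\widetilde\Phi\rangle$, counted with multiplicity. Their number is the degree of $\Phi$. Consequently,
\begin{equation}\label{eq:deg}
\int_\Sigma f_\Phi\,dA=4\pi\deg\Phi\,.
\end{equation}

\begin{lemma}\label{lem:sub}
For every unit vector $e$, every $x\in\Sigma$ and every $\tau>0$,
\[
P_\tau\psi_e(x)\ge\psi_e(x)-\int_0^\tau P_sf_\Phi(x)\,ds\,.
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, consider the smooth function
\[
\psi_{e,\varepsilon}=\log\big(|\langle e,\Phi\rangle|^2+\varepsilon\big)=\log\big(|\langle e,\widetilde\Phi\rangle|^2+\varepsilon|\widetilde\Phi|^2\big)-\log|\widetilde\Phi|^2\,.
\]
The logarithm of the norm of a holomorphic vector is subharmonic, so $\Delta\psi_{e,\varepsilon}\ge-f_\Phi$. Integrating $\partial_sP_s\psi_{e,\varepsilon}=P_s\Delta\psi_{e,\varepsilon}$ gives the inequality for $\psi_{e,\varepsilon}$. We conclude by monotone convergence as $\varepsilon\to0$.
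\end{proof}

The next lemma is the balancing lemma of~\cite{BLY} (see also~\cite{Don}). We include the short variational proof.

\begin{lemma}\label{lem:bal}
For every integer $N\ge1$, there is a full holomorphic map $\Phi:\Sigma\to\C\mathbb P^{N-1}$ with $\deg\Phi\le N-\chi/2$ and
\begin{equation}\label{eq:bal}
\int_\Sigma|\langle v,\Phi(y)\rangle|^2\,dA(y)=\frac AN\,|v|^2\qquad(v\in\C^N)\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. A map of small degree.} By the Riemann--Roch theorem, a holomorphic line bundle of degree $N-\chi/2$ has at least $N$ linearly independent holomorphic sections. After their common zeros are removed, $N$ such sections define a full map $\Phi$ of degree at most $N-\chi/2$.

\emph{Step 2. A uniform bound.} Since $\Phi$ is full, $e\mapsto\max_y|\langle e,\Phi(y)\rangle|$ is positive and continuous on the unit sphere. Hence $\max\psi_e\ge-C$, uniformly in $e$. Let $c=\min p_1>0$, and let $x$ be a maximum point of $\psi_e$. Using $\psi_e\le0$ and Lemma~\ref{lem:sub}, we get
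\begin{equation}\label{eq:unif}
c\int_\Sigma\psi_e\,dA\ge P_1\psi_e(x)\ge-C-\|f_\Phi\|_\infty\,.
\end{equation}

\emph{Step 3. Balancing.} Consider the continuous function
\[
J(B)=\int_\Sigma\log|B\Phi(y)|^2\,dA(y)\,,\qquad B\in SL_N(\C)\,.
\]
If $e$ is a unit eigenvector of $B^*B$ for its largest eigenvalue, then $|B\Phi|\ge\|B\|\,|\langle e,\Phi\rangle|$. By~\eqref{eq:unif}, $J(B)\ge2A\log\|B\|-C$. Therefore $J$ attains its minimum at some $B_0$.

We replace $\Phi$ by $B_0\Phi/|B_0\Phi|$. This map is full and has the same degree, and the minimum is now attained at the identity. Differentiating $J(e^{sY})$ at $s=0$ gives $\int\langle\Phi,Y\Phi\rangle\,dA=0$ for every traceless Hermitian matrix $Y$. So $\int\Phi\Phi^*\,dA$ is a multiple of the identity. Its trace is $A$, and~\eqref{eq:bal} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ent}}
Take $\Phi$ from Lemma~\ref{lem:bal}, and set
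\[
q(x,y)=\frac NA\,|\langle\Phi(x),\Phi(y)\rangle|^2\,.
\]
By~\eqref{eq:bal}, $q(x,\cdot)$ is a probability density. Since relative entropy is non-negative,
\[
S_x(\tau)\le-\int_\Sigma p_\tau(x,y)\log q(x,y)\,dA(y)=\log\frac AN-P_\tau\psi_{\Phi(x)}(x)\,.
\]
As $\psi_{\Phi(x)}(x)=0$, Lemma~\ref{lem:sub} gives
\[
S_x(\tau)\le\log\frac AN+\int_0^\tau P_sf_\Phi(x)\,ds\,.
\]
We average over $x$. The semigroup $P_s$ preserves integrals, so~\eqref{eq:deg} yields
\[
\frac1A\int_\Sigma S_x(\tau)\,dA\le\log\frac AN+\theta\Big(N-\frac\chi2\Big)\,.
\]
In terms of the deficit, this reads
\[
\frac1A\int_\Sigma D_x(\tau)\,dA\ge\frac\chi2\,\theta+\log(\theta N)+1-\theta N\,.
\]
We choose $N=\lceil1/\theta\rceil$. Then $\theta N=1+\eta$ with $0\le\eta<\theta$, and $\log(1+\eta)-\eta\ge-\theta^2/2$. \qed

\section{Local Estimates}\label{sec:loc}

In this section, $V$ is a smooth potential on $\Sigma$ and the point $x\in\Sigma$ is fixed. For $0<s<t$, we set
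\begin{equation}\label{eq:tau}
\tau(s)=\frac{s(t-s)}t\,,\qquad W_t(x)=\int_0^tP_{\tau(s)}V(x)\,ds\,.
\end{equation}

\begin{proposition}\label{prop:loc}
For every $T>0$,
\[
\mathcal M_T\Big[t\mapsto\log\big(4\pi t\,k_t(x,x)\big)+W_t(x)\Big]\ge D_x(T/4)\,.
\]
\end{proposition}

The proof tests the equation for $\log k_s$ against a path of probability densities that starts and ends at $\delta_x$. This is the variational principle behind Fleming's logarithmic transformation~\cite{Fle} and the Schr\"odinger problem~\cite{Leo}. Our trial path is $s\mapsto p_{\tau(s)}(x,\cdot)$, which follows the heat flow up to time $t/4$ and then retraces it. In the Euclidean plane, these densities are exactly the marginals of the Brownian bridge.

\subsection{A lower bound at fixed time}

\begin{lemma}\label{lem:bridge}
For every $t>0$,
\[
\log\big(4\pi t\,k_t(x,x)\big)+W_t(x)\ge\int_0^{t/4}\frac{t-2\tau}{\sqrt{t(t-4\tau)}}\,D_x'(\tau)\,d\tau\,.
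\]
\end{lemma}

\begin{proof}
\emph{Step 1. A differential inequality.} For $0<s<t$, let
\[
\rho_s=p_{\tau(s)}(x,\cdot)\,,\qquad\varphi_s=\log k_s(x,\cdot)\,,\qquad E(s)=\int_\Sigma\rho_s\varphi_s\,dA\,.
\]
These functions are smooth, and
\[
\partial_s\rho_s=\tau'(s)\Delta\rho_s\,,\qquad\partial_s\varphi_s=\Delta\varphi_s+|\nabla\varphi_s|^2-V\,.
\]
Note that $1+\tau'(s)=2(1-s/t)$. Integrating by parts and completing the square, we obtain
\begin{align*}
E'(s)&=\int_\Sigma\rho_s\Big(|\nabla\varphi_s|^2-2\Big(1-\frac st\Big)\nabla\log\rho_s\cdot\nabla\varphi_s-V\Big)\,dA\\
&\ge-\Big(1-\frac st\Big)^2I_x(\tau(s))-P_{\tau(s)}V(x)\,.
\end{align*}
Now $I_x(\tau)=1/\tau-D_x'(\tau)$ and $(1-s/t)^2/\tau(s)=1/s-1/t$. Hence
\begin{equation}\label{eq:diff}
\frac d{ds}\Big[E(s)+\log(4\pi s)+1-\frac st\Big]\ge\Big(1-\frac st\Big)^2D_x'(\tau(s))-P_{\tau(s)}V(x)\,.
\end{equation}

\emph{Step 2. The end points.} As $s\to0$, we have $\tau(s)/s\to1$, so the bracket in~\eqref{eq:diff} tends to $0$ by Lemma~\ref{lem:ent}. As $s\to t$, the measure $\rho_s\,dA$ converges weakly to $\delta_x$, and $\varphi_s\to\varphi_t$ uniformly. The bracket then tends to $\log(4\pi t\,k_t(x,x))$. The right side of~\eqref{eq:diff} is integrable, again by Lemma~\ref{lem:ent}. Therefore
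\[
\log\big(4\pi t\,k_t(x,x)\big)+W_t(x)\ge\int_0^t\Big(1-\frac st\Big)^2D_x'(\tau(s))\,ds\,.
\]

\emph{Step 3. A change of variable.} Since $\tau(t-s)=\tau(s)$ and
\[
\Big(1-\frac st\Big)^2+\Big(\frac st\Big)^2=1-\frac{2\tau(s)}t\,,
\]
the last integral equals $\int_0^{t/2}\big(1-2\tau(s)/t\big)D_x'(\tau(s))\,ds$. On $(0,t/2)$ we have $\tau'=\sqrt{1-4\tau/t}$. Taking $\tau$ as the variable finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loc}}
Lemma~\ref{lem:bridge} involves $D_x'$, whereas Proposition~\ref{prop:ent} controls $D_x$. The Abel mean converts one into the other. Indeed, the arcsine law on $(4\tau,T)$ has mean $(T+4\tau)/2$, so
\begin{equation}\label{eq:arcsine}
\frac2{\pi T}\int_{4\tau}^T\frac{t-2\tau}{\sqrt{(T-t)(t-4\tau)}}\,dt=\frac2T\Big(\frac{T+4\tau}2-2\tau\Big)=1\,.
\end{equation}
We apply $\mathcal M_T$ to the inequality of Lemma~\ref{lem:bridge}. The integrand in~\eqref{eq:arcsine} is positive and $D_x'\in L^1(0,T/4)$, so Fubini's theorem applies. The right side becomes
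\[
\int_0^{T/4}D_x'(\tau)\,d\tau=D_x(T/4)\,,
\]
which proves the proposition. \qed

\section{Closed Surfaces}\label{sec:closed}

\begin{proposition}\label{prop:closed}
For every closed surface $\Sigma$, every smooth potential $V$ and every $T>0$,
\[
\mathcal M_T\Lambda_\Sigma\ge-\frac{\pi^2T^2}{2A}\,.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:gauss}, the function $\log(4\pi t\,k_t(x,x))$ is bounded on $(0,T]\times\Sigma$. We may thus integrate Proposition~\ref{prop:loc} over $x$ and exchange the integrals. Since $P_\tau$ preserves integrals,
\[
\int_\Sigma W_t\,dA=t\int_\Sigma V\,dA\,.
\]
Together with $\int K\,dA=2\pi\chi$, this gives
\[
\mathcal M_T\Big[\Lambda_\Sigma(t)+\frac{2\pi\chi}3\,t\Big]\ge\int_\Sigma D_x(T/4)\,dA\,.
\]
The left side equals $\mathcal M_T\Lambda_\Sigma+\pi\chi T/2$. By Proposition~\ref{prop:ent} with $\theta=\pi T/A$, the right side is at least $\pi\chi T/2-\pi^2T^2/2A$. The terms in $\chi$ cancel.
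\end{proof}

\section{Proof of Main Results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:heat}}
The error in Proposition~\ref{prop:closed} depends on the surface only through its area. We remove it by letting the area tend to infinity.

\subsubsection{The deformed plane}
Proposition~\ref{prop:approx} provides closed surfaces $\Sigma_L$, with areas tending to infinity, such that $\Lambda_{\Sigma_L}\to\Lambda_M$ uniformly on $(0,T]$. Proposition~\ref{prop:closed} then gives $\mathcal M_T\Lambda_M\ge0$.

\subsubsection{Closed surfaces of positive genus}
The fundamental group of such a surface $\Sigma$ maps onto $\Z$. Hence, for each $n$, there is a connected $n$-sheeted covering $\varpi:\widetilde\Sigma\to\Sigma$. We lift the metric and the potential, and denote the corresponding kernel by $\widetilde k_t$. Then
\[
k_t(\varpi x,\varpi x)=\sum_{y\,:\,\varpi y=\varpi x}\widetilde k_t(x,y)\ge\widetilde k_t(x,x)\,,
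\]
so that $n\Lambda_\Sigma\ge\Lambda_{\widetilde\Sigma}$. Proposition~\ref{prop:closed} on $\widetilde\Sigma$ yields $\mathcal M_T\Lambda_\Sigma\ge-\pi^2T^2/(2n^2A)$, and we let $n\to\infty$.

\subsubsection{The heat trace and its transforms}
Since $u-1\ge\log u$, we have $4\pi tR(t)\ge\Lambda_X(t)$. Consequently,
\[
G(T):=\int_0^T\frac{t^{3/2}R(t)}{\sqrt{T-t}}\,dt\ge\frac T8\,\mathcal M_T\Lambda_X\ge0\,.
\]
This completes the proof of~\eqref{eq:main1}. If $K$ or $V$ is not identically zero, then $b>0$ in~\eqref{eq:small}, so $G(T)>0$ for small $T$.

Let $\mu>\mu_0$. By Lemma~\ref{lem:R}, the integral $Q_\alpha(\mu)$ converges absolutely for $\alpha>-2$. Fubini's theorem gives
\[
Q_{3/2}(\mu)=\sqrt{\frac\mu\pi}\int_0^\infty e^{-\mu T}G(T)\,dT
\]
and, for $-2<\alpha<3/2$,
\[
Q_\alpha(\mu)=\frac1{\Gamma(\frac32-\alpha)}\int_0^\infty\nu^{\frac12-\alpha}\,Q_{3/2}(\mu+\nu)\,d\nu\,.
\]
These identities prove~\eqref{eq:Q}, together with the statement on strictness. \qed

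\subsection{Proof of Theorem~\ref{thm:F}}
Take $V=2\xi K$ and $m^2>\mu_0$. For finite $\beta$, the Poisson summation formula reads
\[
\frac{\Theta_\beta(t)}{\sqrt{4\pi t}}=\frac1\beta\sum_{n\in\Z}e^{-\omega_n^2t}\,,\qquad\omega_n=\frac{2\pi n}\beta\,.
\]
For $\beta=\infty$, we use instead $(4\pi t)^{-1/2}=(2\pi)^{-1}\int_\R e^{-\omega^2t}\,d\omega$. Since~\eqref{eq:F} converges absolutely, we obtain
\[
F=-\frac1{2\beta}\sum_{n\in\Z}Q_{-1}(m^2+\omega_n^2)\qquad\text{or}\qquad F=-\frac1{4\pi}\int_\R Q_{-1}(m^2+\omega^2)\,d\omega\,,
\]
respectively. By Theorem~\ref{thm:heat}, $Q_{-1}>0$ and $Q_{-1}'=-Q_0<0$ on $(\mu_0,\infty)$. So $F$ is negative and strictly increasing in $m^2$. In particular, its limit as $m^2\downarrow\mu_0$ exists in $[-\infty,0)$. \qed

\subsection{Proof of Corollary~\ref{cor:det}}
For $0\le s\le1$, consider the metric $g_s=e^{s\sigma}dx^2$ and the positive operator
\[
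H_s=e^{-s\sigma}(-\Delta_0+U)=-\Delta_{g_s}+e^{-s\sigma}U\,.
\]
Let $\zeta_s(z)=\Tr H_s^{-z}$, so that $\log\det H_s=-\zeta_s'(0)$. We follow the usual derivation of Polyakov's formula~\cite{OPS,Vas}. One has $\partial_s\zeta_s(z)=z\Tr(\sigma H_s^{-z})$. At $z=0$, the last trace equals the constant term in the short-time expansion of $\Tr(\sigma e^{-tH_s})$. As $K_s\,dA_s=-\frac s2\Delta_0\sigma\,dx$, this gives
\begin{align*}
\partial_s\log\det H_s&=-\frac1{4\pi}\int\sigma\Big(\frac{K_s}3-e^{-s\sigma}U\Big)\,dA_s\\
&=\frac1{4\pi}\int U\sigma\,dx-\frac s{24\pi}\int|\nabla\sigma|^2\,dx\,.
\end{align*}
Hence
\begin{equation}\label{eq:pol}
\log\det H_1=\log\det H_0+\frac1{4\pi}\int U\sigma\,dx-\frac1{48\pi}\int|\nabla\sigma|^2\,dx\,.
\end{equation}

We apply Theorem~\ref{thm:heat} to the metric $g_1$ and the potential $V=e^{-\sigma}U-1$. Here $\mu_0<1$, because $H_1>0$. With $A=\int e^\sigma dx$, the definition of $R$ gives
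\[
\zeta_1(z)=\frac A{4\pi(z-1)}-\frac1{4\pi}\int V\,dA_1+\frac{Q_{z-1}(1)}{\Gamma(z)}\,.
\]
Therefore
\[
\log\det H_1=\frac A{4\pi}-Q_{-1}(1)\le\frac A{4\pi}\,.
\]
Together with~\eqref{eq:pol}, this is~\eqref{eq:det}.

For the optimality of the constant, fix a non-constant function $U_0>0$, and take $U=\lambda U_0$ and $\sigma=\log U$. By scaling, the difference between the two sides of~\eqref{eq:det} is $Q_{-1}(\lambda)$, computed for the metric $U_0\,dx^2$ and $V=0$. This tends to $0$ as $\lambda\to\infty$, while $\int|\nabla\sigma|^2dx$ is positive and independent of $\lambda$. \qed

\appendix
\section{Some Locality Properties of the Heat Kernel}

Let $M$ satisfy Assumption~\ref{ass}. For $L\ge8r_0$, we remove from $M$ the exterior of the square $[-L/2,L/2]^2$ and identify opposite sides. The result is a closed surface $\Sigma_L$, of area $L^2+\mathcal O(1)$, which carries the potential $V$. The bounds~\eqref{eq:gauss} hold with one constant on $M$, on $\R^2$ and on all the $\Sigma_L$. Below, $C$ does not depend on $L$.

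Let $B=B(x,r)$ be a ball in one of these surfaces, and let $k_t^B$ be its Dirichlet kernel. Let $Y$ be the diffusion with generator $\Delta$ started at $x$, and let $\varsigma$ be its exit time from $B$. The Feynman--Kac formula and the strong Markov property give
\begin{equation}\label{eq:DH}
k_t(x,x)-k_t^B(x,x)=\mathbb E\Big[e^{-\int_0^\varsigma V(Y_s)\,ds}\,k_{t-\varsigma}(Y_\varsigma,x)\,;\ \varsigma<t\Big]\,.
\end{equation}
For $r\ge1$ and $t\le T$, the right side lies between $0$ and $Ce^{-r^2/Ct}$, by~\eqref{eq:gauss}. Suppose now that two such balls $B(x,r)$ and $B(x',r)$ are related by an isometry matching the centres and the potentials. Their Dirichlet kernels agree, so
\begin{equation}\label{eq:local}
|k_t(x,x)-k_t'(x',x')|+\Big|\log\frac{k_t(x,x)}{k_t'(x',x')}\Big|\le Ce^{-r^2/Ct}\qquad(0<t\le T)\,.
\end{equation}
For the logarithm, we have also used the lower bound in~\eqref{eq:gauss}.

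\begin{proposition}\label{prop:approx}
The integrals defining $R_M$ and $\Lambda_M$ converge absolutely, and
\[
|R_M(t)-R_{\Sigma_L}(t)|+|\Lambda_M(t)-\Lambda_{\Sigma_L}(t)|\le CL^2e^{-L^2/Ct}\qquad(0<t\le T)\,.
\]
\end{proposition}

\begin{proof}
The set $N_L=M_0\cup\{r_0<|x|\le L/4\}$ belongs to both surfaces, and it contains the supports of $K$ and $V$. We use~\eqref{eq:local} in three regions.
\begin{itemize}
\item For $x\in N_L$, we compare $M$ with $\Sigma_L$, taking $r=L/8$.
\item For $x\in\Sigma_L\setminus N_L$, we compare $\Sigma_L$ with $\R^2$, taking $r=L/8$.
\item For $x\in M\setminus N_L$, we compare $M$ with $\R^2$, taking $r=|x|/2$.
\end{itemize}
The first two regions have area $\mathcal O(L^2)$. The third contributes at most $C\int_{|x|>L/4}e^{-|x|^2/Ct}\,dx$, which also proves absolute convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
On a closed surface, the statements for $t\le T$ follow from~\eqref{eq:gauss} and~\eqref{eq:small}. They pass to $M$ by Proposition~\ref{prop:approx}, with $L$ fixed.

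For $s\ge1$, the semigroup property gives
\[
k_s(x,y)\le e^{\mu_0(s-1)}\sup_zk_1(z,z)\le Ce^{\mu_0s}\,.
\]
This proves the large-time bound on a closed surface. It also controls the part of~\eqref{eq:R} over $M_0\cup\{r_0<|x|\le2r_0\}$.

By~\eqref{eq:gauss}, the bound $k_s(x,y)\le Ce^{\mu_0s}$ holds for all $s>0$ when $d(x,y)\ge1$. For $|x|>2r_0$, we apply~\eqref{eq:DH} to the Euclidean disc of radius $r=|x|/2$ centred at $x$, on which $V=0$. To leave this disc, one coordinate of $Y$ must move by $r/\sqrt2$. Hence $\mathbb P(\varsigma<t)\le4e^{-r^2/8t}$. The same argument applies to the Euclidean kernel, and subtraction yields
\[
\Big|k_t(x,x)-\frac1{4\pi t}\Big|\le Ce^{\mu_0t}e^{-|x|^2/32t}\,.
\]
The integral of the right side over $\R^2$ is at most $Cte^{\mu_0t}$.
\end{proof}

\end{document}
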